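\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{\bf A short proof that polyhedra with at most three 3-cuts are hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2016 Brinkmann and Zamfirescu proved that every $3$-connected planar graph
with at most three $3$-cuts is hamiltonian. Their proof starts from a lemma of
Jackson and Yu on Tutte cycles, decomposes the graph along its $3$-cuts and
glues paths from the parts. We show that no decomposition is needed: one
application of the lemma to the graph itself, with a suitable choice of a face
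and two vertices, gives the theorem in half a page. We also prove the lemma, so
that no earlier result on Tutte cycles is assumed. The traceability of polyhedra
with at most four $3$-cuts follows in a few more lines.
\end{abstract}

\section*{Introduction}

The study of hamiltonian cycles in highly connected plane graphs goes back to
Whitney \cite{Wh}, who found them in all $4$-connected triangulations in 1931,
and to Tutte \cite{Tu}, who found them in all $4$-connected plane graphs in
1956. Jackson and Yu \cite{JY} showed that Whitney's theorem survives the
presence of three $3$-cuts, and Brinkmann and Zamfirescu \cite{BZ} showed the
same for Tutte's theorem. Related results are surveyed in \cite{OVZ}.

The proof in \cite{BZ} rests on statement (3.2) of \cite{JY}, which provides a
Tutte cycle through an edge of the outer face and two arbitrary vertices. From
it a theorem on essentially $4$-connected graphs is derived, by prescribing
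vertices of degree $3$. The general case is then reached by splitting the graph
at $3$-cuts, controlling the cuts of the parts, and combining a series of
results about the ways in which a hamiltonian cycle can pass given triangles.

We keep the idea of prescribing vertices, but omit all the intermediate
results. The only thing a Tutte cycle in a $3$-connected graph can miss is a
whole side of a $3$-cut. Three cuts have at most six sides, and it turns out
that one face and two vertices can always be chosen to meet all of them, even
if the cuts cross. A Tutte cycle through this face and these vertices is
hamiltonian.

\bigskip

All graphs are finite and simple, and a {\em polyhedron} is a $3$-connected
plane graph. If $A$ is a subgraph or a vertex set of $G$, then $G-A$ arises by
deleting the vertices of $A$, and a {\em neighbour} of $A$ is a vertex outside
$A$ that is adjacent to a vertex of $A$. Apart from elementary properties of
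blocks and plane graphs we use two textbook facts, see \cite{Di}. First, every
facial cycle $F$ of a polyhedron $G$ is induced and $G-F$ is connected. Second,
by Dirac's theorem a graph with $n\ge 3$ vertices and minimum degree at least
$n/2$ is hamiltonian, so polyhedra with at most six vertices are hamiltonian.

Section~\ref{sec:tools} contains the definitions and a proof of the Tutte cycle
lemma, Lemma~\ref{lem:tutte}. Section~\ref{sec:main} contains the new proof of
the theorem of Brinkmann and Zamfirescu, Theorem~\ref{thm:main}, and of their
result on hamiltonian paths. Theorem~\ref{thm:main} needs only the case of
Lemma~\ref{lem:tutte} that is also quoted in \cite{BZ}. A reader who grants that
case can pass from the statement of the lemma straight to
Section~\ref{sec:main}.

\section{Definitions and basic tools}\label{sec:tools}

\begin{definition}
\leavevmode
\begin{itemize}
\item A {\em $k$-cut} of a connected graph $G$ is a set $S$ of $k$ vertices for
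which $G-S$ is disconnected. The components of $G-S$ are the {\em sides} of $S$.

\item Let $G$ be a plane graph whose outer face is bounded by a cycle $C$. The
vertices not on $C$ are {\em inner} vertices. We call $G$ a {\em circuit graph}
if every nonempty set of inner vertices has at least three neighbours.

\item A cycle $X$ in such a graph is a {\em Tutte cycle} if every component of
$G-X$ has at most three neighbours, and at most two if it meets $C$.
\end{itemize}
\end{definition}

These notions are equivalent to the ones in \cite{BZ,JY}. Circuit graphs are
$2$-connected. In a polyhedron every nonempty vertex set that is disjoint from
some cycle has at least three neighbours. So a polyhedron is a circuit graph,
whichever face is the outer one, and we get:

\begin{rem}\label{rem:outer}
A Tutte cycle of a polyhedron contains every vertex of the outer cycle.
\end{rem}

\begin{rem}\label{rem:sides}
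A $3$-cut $S$ of a polyhedron has exactly two sides, every vertex of $S$ has a
neighbour in both, and every facial cycle meets at least one of them.
\end{rem}

\begin{proof}
By $3$-connectivity every side is adjacent to all of $S$, so three sides would
give a $K_{3,3}$ minor. A facial cycle does not separate the graph, so its
vertex set is not $S$.
\end{proof}

The next two remarks produce smaller circuit graphs.

\begin{rem}\label{rem:block}
Let $G$ be a circuit graph, $U$ a set of vertices of its outer cycle and $B$ a
$2$-connected block of $G-U$. Then $B$ is a circuit graph. Its inner vertices
are inner vertices of $G$ and have no neighbours outside $B$.
\end{rem}

\begin{proof}
The part of $G$ on and inside the outer cycle of $B$ has all these properties.
It is therefore $2$-connected, and as it contains $B$ and avoids $U$, it
equals $B$.
\end{proof}

\begin{rem}\label{rem:piece}
Let $X$ be a cycle in a polyhedron, $K$ a component of its complement, and
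$W\subseteq V(X)$ a set containing all neighbours of $K$. Let $J(K,W)$ be the
graph on $V(K)\cup W$ formed by the edges with an end in $K$ and a cycle that
visits $W$ in the same order as $X$. With this cycle as outer cycle, $J(K,W)$ is
a circuit graph.
\end{rem}

\begin{proof}
$K$ lies on one side of $X$, which we may take to be the inside. Keep only $X$,
$K$ and the edges from $K$ to $X$, and suppress the vertices of $X-W$. The
vertices of $K$ retain all their neighbours.
\end{proof}

For three edges the following lemma is due to Thomas and Yu \cite{TY} and to
Sanders \cite{Sa}, and for an edge and two vertices it is (3.2) of \cite{JY}. We
claim no novelty for it, but allowing all mixtures makes it possible to prove it
by a single induction. The outline is the usual one, coming from Tutte \cite{Tu}
and Thomassen \cite{Th} (see also \cite{WY}): remove a path of the outer cycle,
apply induction to blocks of the rest, and then reroute the removed path.

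\begin{lemma}\label{lem:tutte}
Let $G$ be a circuit graph with outer cycle $C$, and let
$R\subseteq V(G)\cup E(C)$ have at most three elements, at least one of them an
edge. Then $G$ has a Tutte cycle through all elements of $R$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices and, subject to that, on the number
of inner vertices. If there is no inner vertex, or if $R=E(C)$, then $C$ is the
required cycle. So assume that neither is the case.

\medskip\noindent{\bf Step 1: $2$-cuts.}
Suppose that $\{s,t\}$ is a $2$-cut. Each of its sides meets $C$, so there are
exactly two sides $A_1,A_2$, each containing one of the two paths of
$C-\{s,t\}$. Let $G_i$ consist of $A_i$, the vertices $s,t$, their edges to
$A_i$, and an edge $st$ drawn along the part of $C$ in the other side. Both $G_i$
are smaller circuit graphs. Partition $R$ into sets $R_i$ lying in $G_i$, where
we may assume that $R_1$ contains an edge. By induction $G_1$ has a Tutte cycle
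$X_1$ through $R_1$, and if $R_2\ne\emptyset$ we can prescribe $st$ as well.

If $X_1$ contains $st$, take a Tutte cycle $X_2$ of $G_2$ through
$R_2\cup\{st\}$. Deleting the edge $st$ from $X_1\cup X_2$ gives the required
cycle. Otherwise $R_2=\emptyset$ and $X_1$ itself will do. Indeed, either
$s,t\in X_1$ and $A_2$ is an additional component with two neighbours, or $A_2$
joins the component of $G_1-X_1$ containing $s$ or $t$. That component has at
most two neighbours and gains none.

\medskip\noindent{\bf Step 2: the path to be removed.}
Now $G$ is a polyhedron. So $I=G-C$ is connected and adjacent to every vertex of
$C$. By Remark~\ref{rem:outer} we may delete the vertices of $C$ from $R$. As
$R\ne E(C)$, there is an edge $e=xy$ in $R$ such that the other edge of $C$ at
$y$ is not in $R$. Direct the path $C-e$ from $x$ to $y$, and write $p^+$ for the
successor of $p$.

The {\em mark} of an edge $pp^+$ is the vertex that follows $p,p^+$ on the
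boundary of the inner face at this edge. It lies in $I$, because $C$ is induced
and $p^+$ has degree at least $3$. The mark of an inner vertex is the vertex
itself. Let $m_1,m_2$ be the marks of the elements of $R-\{e\}$. They may
coincide, and if there are fewer than two elements, the missing marks are chosen
arbitrarily in $I$.

Let $Q$ be the shortest initial segment of $C-e$ with $y\notin Q$ and the
following property:
\begin{quote}
for some vertex $u\notin Q$, a component $D$ of $G-Q-u$ is disjoint from $C$ and
contains both $m_1$ and $m_2$.
\end{quote}
The segment $C-y$ qualifies, with $u=y$ and $D=I$. As $D$ has at least three
neighbours, $Q$ has at least two vertices. Let $q$ be its last vertex.

If $q^+=y$, we take $u=y$, $D=I$ and $L=\{y\}$. Otherwise the ends of the path
$C-Q$ are also joined through $I$, so this path lies in a $2$-connected block
$L$ of the connected graph $G-Q$. Every component of $G-Q-L$ has exactly one
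neighbour in $L$. Since $L-u$ is connected and meets $C$, it is disjoint from
$D$. So we may enlarge $D$ to a component of $G-Q-L$ and let $u$ be its
neighbour in $L$. Then $u\notin C$, as otherwise $D=I$, which is adjacent to both
$q^+$ and $y$.

In both cases $q$ is a neighbour of $D$, by the minimality of $Q$. Moreover,
every edge $pp^+\in R-\{e\}$ lies in $Q$: its mark is in $D$, so $p^+$ is a
neighbour of $D$ on $C$, and $p^+\ne y$.

\medskip\noindent{\bf Step 3: a path from $q$ to $u$.}
$L$ contains a path from $q^+$ to $y$ through $u$, which forms a cycle with $Q$,
$qq^+$ and $e$. So Remark~\ref{rem:piece} gives the circuit graph
$H=J(D,V(Q)\cup\{u\})$, whose outer cycle consists of $Q$ and the edges $qu,ux$.
Let $M$ be the block of $H-(Q-q)$ containing $qu$. It is $2$-connected, as $D$ is
adjacent to $q$ and $u$. By Remark~\ref{rem:block} it is a circuit graph; it has
$qu$ on its outer cycle and does not contain $x$.

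Every component of $D-M$ has exactly one neighbour in $M$, and its other
neighbours are in $Q-q$. By the minimality of $Q$, none of these components
contains both $m_1$ and $m_2$. Put $a_j=m_j$ if $m_j\in M$, and otherwise let
$a_j$ be the neighbour in $M$ of the component containing $m_j$. By induction
$M$ has a Tutte cycle through $qu$, $a_1$ and $a_2$. Deleting the edge $qu$
leaves a path $P_1$ of $G$ from $q$ to $u$, whose interior is nonempty and lies
in $D$.

\medskip\noindent{\bf Step 4: a path from $u$ to $y$.}
If $L=\{y\}$, let $P_2$ be this vertex. Otherwise, by Remark~\ref{rem:block},
$L$ is a circuit graph with $u$ and $y$ on its outer cycle. Join a new vertex $w$
in the outer face to all vertices of one of the two paths from $u$ to $y$ on this
cycle. The result is a circuit graph, since a set of inner vertices that meets
this path has $w$ and two vertices of the path as neighbours. It has fewer
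vertices than $G$, so it has a Tutte cycle through $wu$, $wy$ and $q^+$. Deleting
$w$ leaves a path $P_2$ from $u$ to $y$ through $q^+$. Every component of $L-P_2$
has at most three neighbours in $L$, and at most two if it meets the outer cycle
of $L$.

\medskip\noindent{\bf Step 5: a first cycle.}
Let $X_0$ be the cycle formed by $Q$, $P_1$, $P_2$ and $e$. We claim that every
component $K$ of $G-X_0$ has the following properties.
\begin{itemize}
\item[(a)] $K$ avoids $C$ and has at most three neighbours, or $K$ has at most
two neighbours outside $Q$.
\item[(b)] $K$ avoids $C$ and has a neighbour outside $Q$.
\item[(c)] If $K$ contains $m_1$ or $m_2$, then it does not contain both and has
only one neighbour outside $Q$.
\end{itemize}

Each component of $G-(Q\cup M\cup L)$ has at most one neighbour outside $Q$, and
all edges from $D$ to $L$ end in $u$. So $K$ either is such a component, and (a)
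holds, or arises from one component $K_0$ of $M-P_1$ or $L-P_2$ by attaching such
components. In the latter case $K$ and $K_0$ have the same neighbours outside
$Q$. If $K_0$ meets the outer cycle of $M$, resp.\ $L$, there are at most two of
them. If it does not, then by Remark~\ref{rem:block} $K=K_0$ avoids $C$ and has
at most three neighbours. This proves (a).

Suppose that $K$ contains a vertex $c$ of $C$. As $K$ has at least three
neighbours, by (a) it has a neighbour $t\in Q$. The vertices $t,q^+,c,y$ occur on
$C$ in this order, so a path from $t$ to $c$ through $K$ would cross the part of
$P_2$ from $q^+$ to $y$. Hence $K\subseteq I$. As $I$ is connected and meets
$P_1$, we get (b). Finally, (c) follows from Step 3, because $a_1$ and $a_2$ lie
on $P_1$.

\medskip\noindent{\bf Step 6: rerouting $Q$.}
Call a component $K$ of $G-X_0$ {\em wide} if it has at least two neighbours in
$Q$ and at most two outside $Q$. By (a) and (c), the other components have at
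most three neighbours and contain neither $m_1$ nor $m_2$.

For a wide $K$, let $Q_K$ be the shortest subpath of $Q$ containing all
neighbours of $K$ in $Q$, and close it to a cycle $Z$ by a path through $K$. The
path $X_0-Q$ is disjoint from $Z$ and contains $y$, so it lies outside $Z$. By
(b), so does every component other than $K$. Thus all vertices inside $Z$ belong
to $K$. The inner faces at the edges of $Q_K$ lie inside $Z$, and therefore
\begin{itemize}
\item[(d)] the marks of all edges of $Q_K$ lie in $K$, and the interior vertices
of $Q_K$ have no neighbours outside $K\cup Q_K$.
\end{itemize}
In particular, the paths $Q_K$ are pairwise edge-disjoint.

Let $J_K=J(K,W)$, where $W$ consists of the vertices of $Q_K$ and the neighbours
of $K$. Its outer cycle consists of $Q_K$ and a path $T_K$ with two or three
edges, running through the neighbours of $K$ outside $Q$. Compared with $G$, the
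graph $J_K$ has no more vertices and fewer inner vertices, so induction applies.
We prescribe the edges of $T_K$. If an element of $R-\{e\}$ is a vertex of $K$ or
an edge of $Q_K$, we prescribe it too. This is allowed: its mark lies in $K$, so
by (c) there is only one such element and $T_K$ has only two edges. The
resulting Tutte cycle $X_K$ consists of $T_K$ and a path of $G$ that joins the
ends of $Q_K$ and uses only vertices of $K\cup Q_K$.

Replace each $Q_K$ in $X_0$ by this path. We obtain a cycle $X$ through all
elements of $R$. By (d), the components of $G-X$ are the components of $G-X_0$
that are not wide and the components of the graphs $J_K-X_K$, all with unchanged
neighbours. Only the latter can meet $C$, and then they meet the outer cycle of
$J_K$. So $X$ is a Tutte cycle.
\end{proof}

\section{Hamiltonian cycles and paths when there are few 3-cuts}\label{sec:main}

The following lemma takes the place of the decomposition in \cite{BZ}.

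\begin{lemma}\label{lem:meet}
Let $G$ be a polyhedron with at least seven vertices and $\mathcal S$ a set of at
most three $3$-cuts of $G$. Then there are a facial cycle $F$ and vertices $r,z$
such that $V(F)\cup\{r,z\}$ has at least four elements and meets both sides of
every cut in $\mathcal S$.
\end{lemma}

\begin{proof}
If $\mathcal S=\emptyset$, take any $F$ and a vertex $r=z$ not on $F$. Otherwise
the condition on the size follows from the other one, since vertices on
different sides of a cut are not adjacent and so $V(F)\cup\{r,z\}$ cannot be a
triangle. For a single cut, take any $F$ and choose $r$ and $z$ on different
sides.

So let $\mathcal S=\{S_1,S_2,S_3\}$ with $S_1\ne S_2$, where $S_3$ may repeat one
of the two. There are vertices $v\in S_1$ and $r\notin S_1$ on different sides of
$S_2$. Indeed, if $S_1$ meets both sides of $S_2$, take any
$r\notin S_1\cup S_2$ and choose $v$ accordingly. If it does not, take
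$v\in S_1-S_2$ and choose $r$ in the side that $S_1$ misses.

By Remark~\ref{rem:sides}, $v$ has a neighbour $v'$ in the side of $S_1$ that
does not contain $r$. Let $F$ be a facial cycle through the edge $vv'$. It meets
one side of $S_3$, and we choose $z$ in the other. Now $v'$ and $r$ lie in the
two sides of $S_1$, the vertices $v$ and $r$ lie in the two sides of $S_2$, and
$F$ and $z$ meet the two sides of $S_3$.
\end{proof}

\begin{theorem}[Brinkmann and Zamfirescu \cite{BZ}]\label{thm:main}
A polyhedron $G$ that has at most three $3$-cuts contains a hamiltonian cycle.
\end{theorem}

\begin{proof}
By Dirac's theorem we may assume that $G$ has at least seven vertices. Apply
Lemma~\ref{lem:meet} to the set of all $3$-cuts and make $F$ the outer cycle. By
Lemma~\ref{lem:tutte} there is a Tutte cycle $X$ through an edge of $F$, $r$ and
$z$. By Remark~\ref{rem:outer} it contains $V(F)$, so it has at least four
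vertices and meets every side of every $3$-cut.

A component of $G-X$ would have exactly three neighbours, and these would
separate it from a fourth vertex of $X$. It would thus be a side of a $3$-cut
that $X$ does not meet. So $X$ is hamiltonian.
\end{proof}

The same argument yields the result of \cite{BZ} on hamiltonian paths.

\begin{corollary}
A polyhedron $G$ that has at most four $3$-cuts contains a hamiltonian path.
\end{corollary}

\begin{proof}
We may assume that $G$ is not hamiltonian, so it has at least seven vertices and
exactly four $3$-cuts. Construct $X$ as above for three of them. Every component
of $G-X$ is then a side of the fourth cut $\{u,v,w\}$. As $X$ has at least four
vertices, it meets one side of this cut. So $G-X$ is a single component $K$, and
$K$ is the only side of a $3$-cut that $X$ misses.

By Lemma~\ref{lem:tutte}, $J=J(K,\{u,v,w\})$ has a Tutte cycle $Y$ through $uv$,
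$vw$ and a vertex of $K$. A component of $J-Y$ would be a side of a $3$-cut of
$G$ properly contained in $K$, so there is none. Hence $Y-\{v,w\}$ is a path of
$G$ that starts at $u$ and covers $K$. Together with $X$, from which one edge at
$u$ is deleted, it forms a hamiltonian path.
\end{proof}

\end{document}
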